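\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\Nash}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Reconstructing numbers of slice regular functions]{Reconstructing numbers of slice regular functions over Clifford algebras and semisimple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

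\begin{abstract}
Bisi, Carbone and Ghiloni asked how many real components are needed to determine a slice regular function up to a constant, and how many must be Nash functions for the function to be slice-Nash. For the Clifford algebra $\R_{p,q}$ they gave an upper bound which is cubic in $n=p+q$. We show that the two numbers coincide over every real alternative $*$-algebra, and we compute them for all $\R_{p,q}$ with $n\ge2$. The answer does not depend on the signature: it is $1$ if $n=2$, it is $2$ if $n=3,4$ or $n\equiv1\pmod4$, and it is $4$ otherwise. We also find the minimum over all bases of $\R_{p,q}$, which for $n\ge3$ depends only on $n$ modulo $8$. Finally, we prove that eight components in a suitable basis suffice over every semisimple algebra, and that eight is optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how many real components of a slice regular function must be known in order to know the function. The model is the fact that a holomorphic function on a plane domain is determined by its real part, up to an additive constant. The same holds for slice regular functions on circular slice domains of the quaternions \cite{GSS} and of the octonions. Over other algebras one component need not be enough. For instance, over the Clifford algebra $\R_{0,3}$ the function $x\mapsto xe_{123}$ has vanishing real part, see \cite{BCG}.

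The theory of slice regular functions began with the work of Gentili and Struppa \cite{GS07} on quaternions. Versions for Clifford algebras and octonions followed in \cite{CSS,GS10}. Ghiloni and Perotti \cite{GP} then used stem functions to treat all finite-dimensional real alternative $*$-algebras at once. Domains without axial symmetry can be handled by means of the slice topology of Dou, Ren and Sabadini \cite{DRS1,DRS2}.

The reconstruction problem in this generality was posed by Bisi, Carbone and Ghiloni \cite[Questions 1.1 and 1.9]{BCG}. To an algebra $A$ with a fixed basis they attach two integers. The reconstructing number $\Rec(A)$ is the least number of components whose constancy forces a slice regular function to be constant. The Nash number $\Nash(A)$ is the least number of components whose being Nash forces it to be slice-Nash. For a class which they call Cartan $*$-algebras, they bound both integers by the domination number of a graph built on the basis. For Clifford algebras with the standard basis and $n=p+q\ge2$, they obtain
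\begin{equation}\label{eq-old}
\Rec(\R_{p,q}),\ \Nash(\R_{p,q})\le\frac{n^3+5n+6}{6}.
\end{equation}
For the signature $(0,n)$ they find the exact values when $n\le4$ or $n\equiv1\pmod4$. For every other $n$ they show that each of the two numbers is either $3$ or $4$, see \cite[Theorems 1.5, 1.6, 1.12 and 1.13]{BCG}. The algebra $\R_{2,0}$ is also discussed there.

We prove that $\Rec(A)=\Nash(A)$ for every algebra and every basis. We replace \eqref{eq-old} by an exact value, which never exceeds $4$, and we show that all the undecided cases in signature $(0,n)$ have value $4$. We then let the basis vary. Over Clifford algebras three well chosen components are always enough, and we determine when fewer suffice. Over an arbitrary semisimple algebra eight are enough, whereas no bound holds without semisimplicity.

The proof runs as follows. Comparing the Taylor expansions on different slices, we reduce both questions to one linear condition, which involves only the span of the imaginary units, see Theorem \ref{thm-criterion}. In a Clifford algebra this span contains every basis vector that changes sign under conjugation, with at most one exception, see Proposition \ref{pr-span}. The linear condition then becomes a covering problem for a quadric in $\F_2^n$. This is a domination problem of the kind introduced in \cite{BCG}, and we solve it with a character sum, see Proposition \ref{pr-three}. For arbitrary bases we complexify and work in matrix algebras.

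The independence of the signature comes from imaginary units that are not basis vectors. A basis vector with square $+1$ is not an imaginary unit, but it can be a linear combination of two such units, and this is all that reconstruction requires.

The paper is organized in the following way. Section \ref{sec-main} contains the definitions and the statements. Section \ref{sec-total} relates the analytic questions to linear algebra. Sections \ref{sec-units} and \ref{sec-cover} treat the imaginary units of Clifford algebras and the covering problem. Section \ref{sec-matrix} gives estimates for matrix and octonion algebras, which are applied to $*$-simple algebras in Section \ref{sec-simple}. The main theorems are proved in Section \ref{sec-proofs}.

\section{Main results}\label{sec-main}

We first recall the setting of \cite{GP,BCG}. Throughout, $A$ is a finite-dimensional real alternative algebra with unity $1\neq0$. It carries a real linear map $x\mapsto x^c$ with $(x^c)^c=x$ and $(xy)^c=y^cx^c$. We call $x$ \emph{symmetric} if $x^c=x$ and \emph{skew} if $x^c=-x$. The set of imaginary units
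\[
\Sp_A:=\{J\in A: J^c=-J,\ J^2=-1\}
\]
is assumed to be non-empty. The quadratic cone $Q_A$ is the union of the slices $\C_J:=\R+\R J$, $J\in\Sp_A$. Two slices $\C_I,\C_J$ with $I\neq\pm J$ meet exactly in $\R$. We put
\[
W_A:=\Span_\R\Sp_A,\qquad V_A:=\R+W_A .
\]

Let $D\subset\C$ be open and invariant under conjugation. The set
\[
\Omega_D:=\{\alpha+\beta J:\alpha+i\beta\in D,\ J\in\Sp_A\}
\]
is an \emph{open circular set}. It is a \emph{circular slice domain} if $D$ is connected and meets $\R$. A function $f:\Omega_D\to A$ is \emph{slice regular} if
\begin{equation}\label{eq-stem}
f(\alpha+\beta J)=F_1(\alpha+i\beta)+JF_2(\alpha+i\beta),
\end{equation}
where $F_1,F_2:D\to A$ are respectively even and odd in $\beta$, and the \emph{stem function} $F=F_1+iF_2:D\to A\otimes_\R\C$ is holomorphic.

A real analytic function is \emph{real Nash} if it is locally algebraic over the real polynomials. A holomorphic function is \emph{complex Nash} if it is locally algebraic over the complex polynomials. Both classes are closed under linear combinations. We call $f$ \emph{slice-Nash} if the complex coordinates of $F$ are complex Nash. Slice-Nash functions were introduced by Bisi and Carbone, see \cite[\S1.3]{BCG}.

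Let $A^\vee$ be the space of real linear functionals on $A$.

\begin{defn}\label{def-rec}
Let $\Lambda\subset A^\vee$.
\begin{enumerate}[label=(\roman*)]
\item $\Lambda$ is \textit{\textbf{reconstructing}} if a slice regular function $f$ on a circular slice domain is constant whenever $\lambda\circ f$ is constant for all $\lambda\in\Lambda$.
\item $\Lambda$ is \textit{\textbf{Nash-reconstructing}} if a slice regular function $f$ on an open circular set is slice-Nash whenever $\lambda\circ f$ is real Nash on each slice for all $\lambda\in\Lambda$.
\end{enumerate}
Let $\mathcal B$ be a basis of $A$ containing $1$. The \textit{\textbf{reconstructing number}} $\Rec(A,\mathcal B)$ is the least cardinality of a reconstructing subset of the dual basis. The \textit{\textbf{Nash number}} $\Nash(A,\mathcal B)$ is the least cardinality of a Nash-reconstructing subset. We also set
\[
\Rec_{\min}(A):=\min_{\mathcal B}\Rec(A,\mathcal B).
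\]
\end{defn}

Our criterion applies to domains without symmetry as well. Following \cite{DRS1,DRS2}, a set $\Omega\subset Q_A$ is \emph{slice-open} if $\Omega_J:=\Omega\cap\C_J$ is open in $\C_J$ for all $J$. It is an \emph{st-domain} if it is also connected in the resulting topology. We call $f:\Omega\to A$ \emph{slicewise holomorphic} if on each $\Omega_J$ it is of class $C^1$ and satisfies
\[
(\partial_\alpha+J\partial_\beta)f(\alpha+\beta J)=0.
\]
Circular slice domains are st-domains, and slice regular functions are slicewise holomorphic.

\begin{defn}
Let $U\subset A$ be a linear subspace. A family $\Lambda\subset A^\vee$ is \textit{\textbf{$U$-total}} if $a=0$ is the only element of $A$ such that
\[
\lambda(ua)=0,\qquad\forall\ \lambda\in\Lambda,\ u\in U.
\]
We denote by $\kappa(U,A)$ the least cardinality of a $U$-total family, or $\infty$ if there is none. For a complex subspace of a complex algebra, $\kappa_\C$ is defined in the same way with complex linear functionals.
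\end{defn}

Thus $\Lambda$ is $U$-total exactly when the functionals $a\mapsto\lambda(ua)$ span $A^\vee$. In particular
\begin{equation}\label{eq-dim}
\kappa(U,A)\ge\frac{\dim A}{\dim U}.
\end{equation}

\begin{example}
Let $A=M_2(\R)$, with $x^c$ the adjugate of $x$. Then $\Sp_A$ is a two-sheeted hyperboloid, which spans the traceless matrices. So $V_A=A$ although $Q_A\neq A$, and the trace alone is $V_A$-total.
\end{example}

\begin{example}\label{exa-nil}
Let $A=\C[t]/(t^m)$, with $i^c=-i$ and $t^c=t$. Since $A$ is a commutative local ring, $\Sp_A=\{\pm i\}$ and $V_A=\C$. The real parts of the $m$ coefficients form a $V_A$-total family. By \eqref{eq-dim}, $\kappa(V_A,A)=m$.
\end{example}

\begin{thm}\label{thm-criterion}
Let $\Lambda\subset A^\vee$. The following statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Lambda$ is reconstructing.
\item $\Lambda$ is Nash-reconstructing.
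\item A slicewise holomorphic function $f$ on an st-domain that meets $\R$ is constant whenever $\lambda\circ f$ is constant for all $\lambda\in\Lambda$.
\item $\Lambda$ is $V_A$-total.
\end{enumerate}
Consequently $\Rec(A,\mathcal B)=\Nash(A,\mathcal B)$ for every $\mathcal B$, and $\Rec_{\min}(A)=\kappa(V_A,A)$.
\end{thm}

The Clifford algebra $\R_{p,q}$ has $n=p+q$ anticommuting generators $e_1,\dots,e_n$, with $e_k^2=1$ for $k\le p$ and $e_k^2=-1$ for $k>p$. Its standard basis consists of the increasing products $e_K$, $K\subset\{1,\dots,n\}$. Its involution is the Clifford conjugation, for which $e_k^c=-e_k$. We omit the basis from the notation when it is the standard one.

\begin{thm}\label{thm-clifford}
Let $n=p+q\ge2$. Then
\begin{equation}\label{eq-standard}
\Rec(\R_{p,q})=\Nash(\R_{p,q})=
\begin{cases}
1,& n=2,\\
2,& n=3,4\ \text{ or }\ n\equiv1\pmod4,\\
4,& \text{otherwise},
\end{cases}
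\end{equation}
and
\begin{equation}\label{eq-optimal}
\Rec_{\min}(\R_{p,q})=
\begin{cases}
1,& n=2,\\
2,& n\ge3\ \text{ and }\ n\equiv1,2,3,4,5\pmod8,\\
3,& n\equiv0,6,7\pmod8.
\end{cases}
\end{equation}
\end{thm}

\begin{thm}\label{thm-semisimple}
If $A$ is semisimple, that is, a direct sum of simple ideals, then $\Rec_{\min}(A)\le8$. Equality holds for some semisimple associative $A$. Without semisimplicity, $\Rec_{\min}(A)$ can be any positive integer.
\end{thm}

\section{Total families and slice regular functions}\label{sec-total}

This section contains the analytic part of the argument. We show that a $V_A$-total family detects both constancy and algebraicity, and that no other family detects either.

\begin{prop}\label{pr-constant}
Let $\Lambda$ be $V_A$-total, let $\Omega$ be an st-domain that meets $\R$, and let $f:\Omega\to A$ be slicewise holomorphic. If $\lambda\circ f$ is constant for all $\lambda\in\Lambda$, then $f$ is constant.
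\end{prop}

\begin{proof}
Let $x_0\in\Omega\cap\R$ and put $a_m:=\partial_\alpha^mf(x_0)/m!$. These derivatives are taken along $\R$, so they are the same on all slices. Let $J\in\Sp_A$. By alternativity, left multiplication by $J$ is a complex structure on $A$, and $f|_{\Omega_J}$ is holomorphic for it. Hence, for small $z=\alpha+i\beta$,
\[
f(x_0+\alpha+\beta J)=\sum_{m\ge0}\big(\re(z^m)\,a_m+\im(z^m)\,Ja_m\big).
\]
Apply $\lambda\in\Lambda$. The result is constant, so $\lambda(a_m)=\lambda(Ja_m)=0$ for $m\ge1$. As $J$ is arbitrary and $\Lambda$ is $V_A$-total, $a_m=0$ for $m\ge1$. It follows that $f$ is constant on every component of every $\Omega_J$ that meets $\R$.

Suppose that a component $U$ of some $\Omega_J$ does not meet $\R$. Then $U$ and $\Omega\setminus U$ are non-empty and slice-open, contrary to the connectedness of $\Omega$. So $f$ is locally constant on each slice. Its level sets are therefore slice-open, and $f$ is constant.
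\end{proof}

The next lemma is due to Carbone, see \cite[Theorem 1.8]{BCG}, and rests on a classical computation of Cartan. We include the short argument.

\begin{lem}\label{lem-carbone}
A holomorphic function $h$ whose real part or imaginary part is real Nash is complex Nash.
\end{lem}

\begin{proof}
Multiplying by $i$ and translating, we may work near $0$ and assume that $\re h$ is real Nash. Put $h^*(w):=\overline{h(\bar w)}$. There is a non-zero complex polynomial $P$ such that
\[
P\big(z,w,h(z)+h^*(w)\big)=0
\]
for $w=\bar z$, and hence for all $(z,w)$ near $0$. Fix a small $w_0$ with $P(\cdot,w_0,\cdot)\not\equiv0$. This gives a non-trivial polynomial equation for $h$.
\end{proof}

\begin{prop}\label{pr-nash}
Every $V_A$-total family is Nash-reconstructing.
\end{prop}

\begin{proof}
Let $\Lambda$ be $V_A$-total and let $f$ be as in \eqref{eq-stem}, with $\lambda\circ f$ real Nash on each slice for all $\lambda\in\Lambda$. Adding and subtracting \eqref{eq-stem} for $J$ and $-J$, we see that $\lambda(F_1)$ and $\lambda(JF_2)$ are real Nash on $D$.

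For $\mu\in A^\vee$ let $h_\mu:=\mu(F_1)+i\mu(F_2)$, which is holomorphic. If $\mu=\lambda$, then $\re h_\mu$ is real Nash. If $\mu(a)=\lambda(Ja)$, then $\im h_\mu$ is real Nash. In both cases $h_\mu$ is complex Nash by Lemma \ref{lem-carbone}. These functionals span $A^\vee$, so $h_\mu$ is complex Nash for every $\mu$.
\end{proof}

\begin{prop}\label{pr-converse}
If $\Lambda$ is not $V_A$-total, then there is a slice regular function $f:Q_A\to A$ which is neither constant nor slice-Nash, and which satisfies $\lambda\circ f\equiv0$ for all $\lambda\in\Lambda$.
\end{prop}

\begin{proof}
Take $a\neq0$ with $\lambda(V_Aa)=0$ for all $\lambda\in\Lambda$. The stem function $F(z)=e^za$ is transcendental and induces
\[
f(\alpha+\beta J)=e^\alpha(\cos\beta+J\sin\beta)\,a\in V_Aa.\qedhere
\]
\end{proof}

\begin{rmk}
The components in Proposition \ref{pr-converse} vanish identically. So the Nash number is unchanged if Definition \ref{def-rec}\,(ii) uses a stronger notion of Nash component, for example the restriction of a Nash function on an open subset of $A$.
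\end{rmk}

\section{Imaginary units of Clifford algebras}\label{sec-units}

We now describe $W_A$ for $A=\R_{p,q}$, $n\ge2$. Identify the subsets of $\{1,\dots,n\}$ with the vectors of $\F_2^n$, so that $H+K$ is the symmetric difference. Write $\omega:=\{1,\dots,n\}$. Define, modulo $2$,
\[
Q(K):=\frac{|K|(|K|+1)}2,\qquad B(H,K):=|H||K|+|H\cap K|.
\]
In coordinates, $Q(x)=\sum_ix_i+\sum_{i<j}x_ix_j$. Thus $Q$ is a quadratic form with polar form $B$:
\begin{equation}\label{eq-polar}
Q(H+K)=Q(H)+Q(K)+B(H,K).
\end{equation}
Moreover, $Q(K)=1$ if and only if $|K|\equiv1,2\pmod4$.

Let $P:=\{1,\dots,p\}$ and $M:=\{p+1,\dots,n\}$. The defining relations give
\begin{equation}\label{eq-rules}
\begin{gathered}
e_K^c=(-1)^{Q(K)}e_K,\qquad e_He_K=(-1)^{B(H,K)}e_Ke_H=\pm e_{H+K},\\
e_K^2=(-1)^{|K|(|K|-1)/2+|K\cap M|}.
\end{gathered}
\end{equation}

\begin{prop}\label{pr-span}
We have $W_A\subset\Span\{e_K:Q(K)=1\}$. Conversely, $Q(K)=1$ implies $e_K\in W_A$, except possibly when $K=\omega$ and $n\equiv1\pmod4$.
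\end{prop}

\begin{proof}
The inclusion holds because imaginary units are skew. Suppose that $Q(K)=1$ and $e_K\notin W_A$. Then $e_K\notin\Sp_A$, so $e_K^2=1$. If some $e_H\in\Sp_A$ anticommuted with $e_K$, then $\sqrt2\,e_H+e_K$ would be skew with square $-2+1=-1$, and $e_K$ would lie in $W_A$. Hence
\begin{equation}\label{eq-commute}
B(H,K)=0\qquad\text{whenever }e_H\in\Sp_A.
\end{equation}

If $i\ne j$ both lie in $P$ or both lie in $M$, then $e_ie_j\in\Sp_A$. By \eqref{eq-commute}, $K$ contains both or neither of $i,j$. As $K\neq\varnothing$, it is one of $P$, $M$, $\omega$. If $j\in M$, then $e_j\in\Sp_A$, so $|K\setminus\{j\}|$ is even. We combine this with $|K|\equiv1,2\pmod4$ and \eqref{eq-rules}.

If $K=P\neq\omega$, then $p$ is even. So $p\equiv2\pmod4$ and $e_K^2=-1$, a contradiction. If $K=M\neq\omega$, then $q$ is odd. So $q\equiv1\pmod4$ and again $e_K^2=-1$. Therefore $K=\omega$. If $q\ge1$, then $n$ is odd. If $q=0$, then $e_\omega^2=1$ excludes $n\equiv2\pmod 4$. In both cases $n\equiv1\pmod4$.
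\end{proof}

Let $\lambda_K(a)$ be the coefficient of $e_K$ in $a$, and put
\[
E:=\{\varnothing\}\cup\{K:Q(K)=1\},\qquad
E':=\begin{cases}E\setminus\{\omega\},&n\equiv1\pmod4,\\E,&\text{otherwise}.\end{cases}
\]

\begin{prop}\label{pr-cover}
Let $\mathcal K\subset\F_2^n$ and $\Lambda=\{\lambda_K:K\in\mathcal K\}$.
\begin{enumerate}[label=(\roman*)]
\item If $\mathcal K+E'=\F_2^n$, then $\Lambda$ is $V_A$-total.
\item If $\Lambda$ is $V_A$-total, then $\mathcal K+E=\F_2^n$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq-rules}, $\lambda_K(e_Ha)=\pm\lambda_{K+H}(a)$. By Proposition \ref{pr-span},
\[
\Span\{e_H:H\in E'\}\subset V_A\subset\Span\{e_H:H\in E\}.
\]
So the span of the functionals $a\mapsto\lambda(va)$, $\lambda\in\Lambda$, $v\in V_A$, contains every $\lambda_L$ with $L\in\mathcal K+E'$. It is contained in the span of the $\lambda_L$ with $L\in\mathcal K+E$.
\end{proof}

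\section{A covering problem}\label{sec-cover}

In view of Proposition \ref{pr-cover}, we must count the translates of $E$ and of $E'$ needed to cover $\F_2^n$. We begin with explicit coverings. For signature $(0,n)$, the upper bounds that they yield were obtained in \cite{BCG}.

\begin{prop}\label{pr-upper}
We have $\mathcal K+E'=\F_2^n$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $n=2$ and $\mathcal K=\{\varnothing\}$.
\item $n=3,4$ or $n\equiv1\pmod4$, and $\mathcal K=\{\varnothing,\omega\}$.
\item $n\not\equiv1\pmod4$ and $\mathcal K=\{\varnothing,\{1\},\{2\},\{1,2\}\}$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $E'$ contains all subsets with at most two elements. This gives (i), and (ii) for $n=3,4$.

Let $n\equiv1\pmod4$ and $x\neq\varnothing,\omega$. If $|x|\equiv1,2\pmod4$, then $x\in E'$. If $|x|\equiv0,3\pmod4$, then $|x+\omega|=n-|x|\equiv1,2\pmod4$, so $x+\omega\in E'$. This completes (ii).

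For (iii), let $x\in\F_2^n$. The cardinalities of the sets in $x+\mathcal K$ include three consecutive integers. One of them is congruent to $1$ or $2$ modulo $4$.
\end{proof}

For the lower bound put $\chi:=(-1)^Q$. Since $(-1)^{k(k+1)/2}=\re\big((1+i)i^k\big)$, the binomial theorem gives
\begin{equation}\label{eq-gauss}
G_n:=\sum_{x\in\F_2^n}\chi(x)=\re\big((1+i)^{n+1}\big)=2^{(n+1)/2}\cos\frac{(n+1)\pi}4 .
\end{equation}

\begin{prop}\label{pr-three}
Let $n\ge6$ and $n\not\equiv1\pmod4$. If $|\mathcal K|\le3$, then $\mathcal K+E\neq\F_2^n$.
\end{prop}

\begin{proof}
After enlarging and translating $\mathcal K$, we may assume that $\mathcal K=\{0,a,b\}$ has three elements. Let
\[
Z:=\{x:Q(x)=Q(x+a)=Q(x+b)=0\}.
\]
A point of $Z\setminus\mathcal K$ does not lie in $\mathcal K+E$, so it suffices to prove $|Z|\ge4$. We expand
\begin{equation}\label{eq-count}
8|Z|=\sum_x\big(1+\chi(x)\big)\big(1+\chi(x+a)\big)\big(1+\chi(x+b)\big).
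\end{equation}

The constant term contributes $2^n$. Each of the three terms with one factor $\chi$ contributes $G_n$. By \eqref{eq-polar},
\[
\chi(x)\chi(x+a)\chi(x+b)=(-1)^{B(a,b)}\chi(x+a+b),
\]
so the term with three factors contributes $\pm G_n$.

Each term with two factors contributes
\begin{equation}\label{eq-pair}
\sum_x\chi(x)\chi(x+d)=\chi(d)\sum_x(-1)^{B(x,d)}
\end{equation}
for some $d\neq0$. This vanishes unless $B(\cdot,d)\equiv0$. Since $B(\{j\},d)=|d|+d_j$, that happens only if $d=\omega$ and $n$ is odd. Then $n\equiv3\pmod4$ and $\chi(\omega)=1$. So \eqref{eq-pair} is never negative, and \eqref{eq-count} gives
\[
8|Z|\ge2^n-4|G_n|.
\]
For $n=6$ we have $G_6=8$, and the right-hand side is $32$. For $n\ge7$ it is at least $2^n-2^{(n+5)/2}\ge2^{n-1}\ge64$. Hence $|Z|\ge4$.
\end{proof}

\section{Total families on matrix and octonion algebras}\label{sec-matrix}

From now on the functionals are arbitrary. We collect some rules for computing $\kappa$ and apply them to the basic simple algebras. Clearly $\kappa(U,A)$ does not increase when $U$ is enlarged.

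\begin{lem}\label{lem-rules}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item\label{it-complex} $\kappa(U,A)\le\kappa_\C(U\otimes\C,A\otimes\C)$.
\item\label{it-product} If $A=\prod_iA_i$ and $U\supset\bigoplus_iU_i$ with $U_i\subset A_i$, then $\kappa(U,A)\le\max_i\kappa(U_i,A_i)$. The same holds for $\kappa_\C$.
\item\label{it-trivial} $\kappa(W_A,A)\le\dim A$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix a basis $(u_s)$ of $U$. A family $(\lambda_1,\dots,\lambda_k)$ is total if and only if the linear map $a\mapsto(\lambda_j(u_sa))_{j,s}$ has a non-zero minor of order $\dim A$. These minors are real polynomials in the coordinates of the $\lambda_j$. If one of them is non-zero at a complex point, it is non-zero at some real point.

(ii) Let $k$ be the maximum, and let $(\lambda_{1,i},\dots,\lambda_{k,i})$ be $U_i$-total on $A_i$. Put $\lambda_j(a):=\sum_i\lambda_{j,i}(a_i)$. For $u\in U_i$ we have $\lambda_j(ua)=\lambda_{j,i}(ua_i)$. Hence $(\lambda_1,\dots,\lambda_k)$ is $U$-total.

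(iii) Left multiplication by $J\in\Sp_A$ is invertible, so any basis of $A^\vee$ is $W_A$-total.
\end{proof}

Every complex linear involution of $M_N(\C)$ has the form $X\mapsto S^{-1}X^TS$, where $S$ is invertible and $S^T=\varepsilon S$ with $\varepsilon=\pm1$, see \cite[\S2]{KMRT}. We call $\varepsilon$ its \emph{type}. Involutions of the same type are isomorphic. An element $X$ is symmetric if and only if $(SX)^T=\varepsilon SX$. So the involution, viewed as a linear map of $M_N(\C)$, has trace $\varepsilon N$.

The first step in the next proof is the diagonal case of a theorem of Taussky and Zassenhaus \cite{TZ} on the equation $b^TY=Yb$.

\begin{lem}\label{lem-matrix}
Let $\g$ be the space of skew elements for an involution of type $\varepsilon$ on $M_N(\C)$.
\begin{enumerate}[label=(\roman*)]
\item If $\varepsilon=-1$, then $\kappa_\C(\g,M_N(\C))\le2$.
\item If $\varepsilon=1$ and $N\ge3$, then $\kappa_\C(\g,M_N(\C))\le3$.
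\item\label{it-sl} If $N\ge2$, then $\kappa_\C(\mathfrak{sl}_N,M_N(\C))\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\lambda_b(x):=\tr(xb)$. The involution preserves the form $\tr(xy)$. So $\lambda_b(\g a)=0$ if and only if $ab$ is symmetric. With $Y:=Sa$, this means
\[
(Yb)^T=\varepsilon Yb.
\]
For $b=1$ it reads $Y^T=\varepsilon Y$, and then the condition for any other $b$ is $b^TY=Yb$. Taking $b$ diagonal with distinct entries forces $Y$ to be diagonal. If $\varepsilon=-1$, then $Y=0$, which proves (i).

If $\varepsilon=1$, use also the matrix $b$ with entries $b_{j,j+1}=1$, indices modulo $N$, and zero elsewhere. Since $N\ge3$, we have $(Yb)_{j,j+1}=Y_{jj}$ and $(Yb)_{j+1,j}=0$. Hence $Y=0$, which proves (ii).

Finally, $\lambda_b(\mathfrak{sl}_N\,a)=0$ if and only if $ab$ is scalar. If this holds for $b=1$ and for one non-scalar $b$, then $a=0$.
\end{proof}

Let $O$ be an octonion algebra over $\F=\R$ or $\C$, possibly split. We write $\bar x$ for its standard conjugation, $\langle\cdot,\cdot\rangle$ for the $\F$-bilinear form with $\langle x,x\rangle=x\bar x$, and $O_0:=1^\perp$. An element of $O_0$ has square $-1$ exactly when it has norm $1$, and such elements exist. We refer to \cite{SV} for the basic properties of $O$.

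\begin{lem}\label{lem-octonion}
Regard $O$ as a real algebra.
\begin{enumerate}[label=(\roman*)]
\item\label{it-two} $\kappa(O_0,O)\le2$.
\item\label{it-norm} Let $L\subset O_0$ be a non-degenerate $\F$-subspace with $\dim_\F L\ge2$ which contains a vector of norm $1$. Then the vectors of norm $1$ span $L$ over $\R$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $\lambda_b(x):=\re\langle x,b\rangle$. We have $\langle ua,b\rangle=\langle u,b\bar a\rangle$. So $\lambda_b(O_0a)=0$ if and only if $b\bar a\in\F$. If this holds for $b=1$ and for one $b\notin\F$, then $a=0$.

(ii) Let $u\in L$ have norm $1$. For small $w\in L\cap u^\perp$, both vectors
\[
\sqrt{1-\langle w,w\rangle}\;u\pm w
\]
have norm $1$. So the real span contains $\R u$ and $L\cap u^\perp$. If $\F=\C$, choosing $w$ with $\langle w,w\rangle\notin\R$ shows that it also contains $\C u$.
\end{proof}

\section{$*$-simple algebras}\label{sec-simple}

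We call $A$ \emph{$*$-simple} if it is simple, or if $A=A'\times A'^{\mathrm{op}}$ with $A'$ simple and $(x,y)^c=(y,x)$. The aim of this section is the estimate $\kappa(W_A,A)\le8$ for all such algebras. We use $W_A$ instead of $V_A$ because $W_A$ is compatible with products.

\begin{lem}\label{lem-noncentral}
If $A$ is associative and $*$-simple and $\dim A>8$, then $\Sp_A$ contains a non-central element.
\end{lem}

\begin{proof}
Suppose that $J\in\Sp_A$ is central. Then the center contains a square root of $-1$. So $A$ is $M_r(\C)$ or $M_r(\C)\times M_r(\C)^{\mathrm{op}}$, with $r\ge2$.

In the first case $J=\pm i$ is skew, so the involution is the adjoint for a non-degenerate Hermitian form. Let $e$ be the orthogonal projection onto an anisotropic line. In the second case let $e=(e',e')$, where $e'$ is an idempotent of rank one. In both cases $e$ is a non-central symmetric idempotent. Hence $J(1-2e)$ is a non-central element of $\Sp_A$.
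\end{proof}

\begin{prop}\label{pr-associative}
If $A$ is associative and $*$-simple, then $\kappa(W_A,A)\le8$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-rules}\,\ref{it-trivial} we may assume that $\dim A>8$. Fix a non-central $J\in\Sp_A$. If $X$ is skew, then conjugation by $\exp(tX)$ preserves $\Sp_A$. Differentiating at $t=0$, we find that $W_A$ is an ideal of the Lie algebra of skew elements.

Extend the involution complex linearly to $A\otimes\C$. This algebra is a product of $*$-simple complex algebras. Complex conjugation permutes them transitively, because $A$ is $*$-simple. So there are at most two of them, and they have equal dimension.

Let $C$ be one of these factors, let $\g$ be its Lie algebra of skew elements, and put
\[
U:=(W_A\otimes\C)\cap C.
\]
Then $U$ is an ideal of $\g$. The projection $\pi:A\to C$ is injective, since its kernel is a proper ideal stable under the involution. Hence $\pi(J)$ is a non-central element of $C$ which is skew and invertible. Moreover
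\begin{equation}\label{eq-bracket}
[\g,\pi(J)]=[\g,J]\subset U.
\end{equation}
By Lemma \ref{lem-rules}\,\ref{it-complex} and \ref{it-product}, it suffices to show that $\kappa_\C(U,C)\le8$.

(i) Suppose that $C=M_N(\C)$, with an involution of type $\varepsilon$. From $8<\dim A\le2N^2$ we get $N\ge3$. Also $N$ is even, because $S$ (if $\varepsilon=-1$) or $S\pi(J)$ (if $\varepsilon=1$) is an invertible antisymmetric matrix. So $\g$, which is $\mathfrak{sp}_N$ or $\mathfrak{so}_N$, is semisimple. By \eqref{eq-bracket}, $U\neq0$. Unless $(\varepsilon,N)=(1,4)$, the Lie algebra $\g$ is simple. Then $U=\g$, and $\kappa_\C(U,C)\le3$ by Lemma \ref{lem-matrix}.

If $(\varepsilon,N)=(1,4)$, then $C$ is isomorphic to $M_2(\C)\otimes M_2(\C)$ with the adjugate involution on each factor, and
\[
\g=(\mathfrak{sl}_2\otimes1)\oplus(1\otimes\mathfrak{sl}_2).
\]
The ideal $U$ contains one summand, say the first. As a left module over $M_2(\C)\otimes1$, the algebra $C$ is a direct sum of four copies of $M_2(\C)$. By Lemma \ref{lem-matrix}\,\ref{it-sl}, two functionals on each copy suffice. Hence $\kappa_\C(U,C)\le8$.

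(ii) Suppose that $C=M_N(\C)\times M_N(\C)^{\mathrm{op}}$. From $8<\dim A\le4N^2$ we get $N\ge2$. Here $\g=\{(X,-X)\}\cong\mathfrak{gl}_N$. Since $\pi(J)$ is not central, \eqref{eq-bracket} shows that $U$ contains a non-zero element of $\mathfrak{sl}_N$, and hence all of $\mathfrak{sl}_N$. We apply Lemma \ref{lem-matrix}\,\ref{it-sl} to each of the two simple factors, identifying the second with $M_N(\C)$ by transposition. This gives $\kappa_\C(U,C)\le4$.
\end{proof}

\begin{prop}\label{pr-nonassociative}
If $A$ is $*$-simple and not associative, then $\kappa(W_A,A)\le8$.
\end{prop}

\begin{proof}
By Zorn's theorem, a finite-dimensional simple alternative algebra which is not associative is an octonion algebra over its center, see \cite[Chapter III]{Schafer}. So $A=O$ or $A=O\times O^{\mathrm{op}}$, where $O$ is a real or complex octonion algebra.

(i) If $A=O$ is real, then $\dim A=8$ and Lemma \ref{lem-rules}\,\ref{it-trivial} applies.

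(ii) Let $A=O\times O^{\mathrm{op}}$. If $u\in O_0$ has norm $1$, then $(u,-u)\in\Sp_A$. By Lemma \ref{lem-octonion}\,\ref{it-norm}, $W_A$ contains $(u,-u)$ for all $u\in O_0$. Applying Lemma \ref{lem-octonion}\,\ref{it-two} to each factor, we get $\kappa(W_A,A)\le4$.

(iii) Let $A=O$ be complex. The involution preserves the center $\C$ and the span $O_0$ of the commutators. So it commutes with the standard conjugation, and $\theta(x):=\overline{x^c}$ is a real algebra automorphism with $\theta^2=\mathrm{id}$. On its fixed algebra $O'$ we have $x^c=\bar x$. The map $\theta$ is either complex linear or antilinear.

If $\theta$ is antilinear, then $O'$ is a real octonion algebra and $O=O'\oplus iO'$. By Lemma \ref{lem-octonion}, $W_A\supset O'_0$, and two functionals on each summand suffice.

If $\theta$ is complex linear, it preserves the norm, so its eigenspaces are orthogonal and non-degenerate. Either $O'=O$, or multiplication by an anisotropic $(-1)$-eigenvector exchanges the eigenspaces and $\dim_\C O'=4$. By Lemma \ref{lem-octonion}\,\ref{it-norm}, $W_A$ contains the complex space $O'\cap O_0$. In particular, $W_A\supset\C J$ for some $J\in\Sp_A$. The real parts of the eight complex coordinates of $O$ then form a $W_A$-total family.
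\end{proof}

\section{Proofs of the main theorems}\label{sec-proofs}

It remains to put together the results of the previous sections.

\begin{proof}[Proof of Theorem \ref{thm-criterion}]
(iv)$\Rightarrow$(iii) is Proposition \ref{pr-constant}, and (i) is a special case of (iii).

(iv)$\Rightarrow$(ii) is Proposition \ref{pr-nash}.

(i)$\Rightarrow$(iv) and (ii)$\Rightarrow$(iv) follow from Proposition \ref{pr-converse}, since $Q_A$ is a circular slice domain.

Hence $\Rec(A,\mathcal B)=\Nash(A,\mathcal B)\ge\kappa(V_A,A)$ for every $\mathcal B$. Conversely, let $\Lambda$ be a $V_A$-total family of least cardinality. Totality depends only on the span, so $\Lambda$ is linearly independent. We may also assume that at most one of its members is non-zero at $1$. Complete $\Lambda$ to a basis of $A^\vee$ in which exactly one member is non-zero at $1$, and scale that value to be $1$. The dual basis $\mathcal B$ contains $1$ and satisfies $\Rec(A,\mathcal B)\le\kappa(V_A,A)$.
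\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-clifford}]
Let $A=\R_{p,q}$. By Theorem \ref{thm-criterion}, we only need to count $V_A$-total families. If $n\ge3$, then $\{1,2,3\}\notin E$, so $V_A\neq A$. By \eqref{eq-dim},
\begin{equation}\label{eq-two}
\Rec(A)\ge\Rec_{\min}(A)\ge2,\qquad n\ge3.
\end{equation}

The upper bounds in \eqref{eq-standard} follow from Propositions \ref{pr-cover} and \ref{pr-upper}. For $n\ge6$ with $n\not\equiv1\pmod4$, Propositions \ref{pr-cover} and \ref{pr-three} give $\Rec(A)\ge4$. Together with \eqref{eq-two}, this proves \eqref{eq-standard}. It also proves \eqref{eq-optimal} when $n=2$ or $n\equiv1\pmod4$.

Now let $n\ge3$ and $n\not\equiv1\pmod4$. By Proposition \ref{pr-span}, $W_A$ is the space of all skew elements. If $n$ is even, then $A\otimes\C\cong M_N(\C)$ with $N=2^{n/2}$. If $n\equiv3\pmod4$, then $A\otimes\C\cong M_N(\C)\times M_N(\C)$ with $N=2^{(n-1)/2}$. In the latter case the center is spanned by the symmetric elements $1$ and $e_\omega$, so the involution preserves each factor.

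By \eqref{eq-rules}, the involution has trace $G_n$ as a linear map. Since a factor of type $\varepsilon$ contributes $\varepsilon N$ to this trace, \eqref{eq-gauss} determines the types:
\[
\begin{array}{c|cccccc}
n\bmod8&2&3&4&6&7&0\\\hline
G_n&-N&-2N&-N&N&2N&N\\
\text{type of each factor}&-1&-1&-1&1&1&1
\end{array}
\]

If $n\equiv2,3,4\pmod8$, Lemmas \ref{lem-rules} and \ref{lem-matrix} give $\Rec_{\min}(A)\le2$, and equality holds by \eqref{eq-two}.

If $n\equiv0,6,7\pmod8$, then $N\ge8$, and the same lemmas give $\Rec_{\min}(A)\le3$. On the other hand,
\[
\dim V_A=1+\frac{2^n-G_n}2\le2^{n-1}-3,
\]
so $\Rec_{\min}(A)>2$ by \eqref{eq-dim}. This proves \eqref{eq-optimal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-semisimple}]
The involution permutes the simple ideals of $A$. Hence $A=\prod_iA_i$ is a product of $*$-simple algebras, and $\Sp_A=\prod_i\Sp_{A_i}$. In particular, each $\Sp_{A_i}$ is non-empty. Changing the sign of one coordinate preserves $\Sp_A$, so
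\begin{equation}\label{eq-sum}
W_A=\bigoplus_iW_{A_i}.
\end{equation}
By Theorem \ref{thm-criterion}, Lemma \ref{lem-rules}\,\ref{it-product} and Propositions \ref{pr-associative} and \ref{pr-nonassociative},
\[
\Rec_{\min}(A)\le\kappa(W_A,A)\le\max_i\kappa(W_{A_i},A_i)\le8.
\]

To see that $8$ is attained, let $A_0$ be the real algebra $M_2(\C)$ with $X^c=X^T$. Its skew elements are the matrices
\[
\zeta\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\zeta\in\C,
\]
and such a matrix has square $-1$ only for $\zeta=\pm1$. So $\dim W_{A_0}=1$. Let $A$ be the product of eight copies of $A_0$. Then $\dim A=64$, and $\dim V_A=9$ by \eqref{eq-sum}. By \eqref{eq-dim}, $\Rec_{\min}(A)\ge64/9>7$.

The last assertion follows from Example \ref{exa-nil} and Theorem \ref{thm-criterion}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCG}
C. Bisi, A. Carbone and R. Ghiloni, \emph{Reconstruction of a slice regular function from some of its real components}, preprint (2026), arXiv:2609.04002.

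\bibitem{CSS}
F. Colombo, I. Sabadini and D. C. Struppa, \emph{Slice monogenic functions}, Israel J. Math. \textbf{171} (2009), 385--403.

\bibitem{DRS1}
X. Dou, G. Ren and I. Sabadini, \emph{Extension theorem and representation formula in non-axially-symmetric domains for slice regular functions}, J. Eur. Math. Soc. \textbf{25} (2023), no.~9, 3665--3694.

\bibitem{DRS2}
X. Dou, G. Ren and I. Sabadini, \emph{A representation formula for slice regular functions over slice-cones in several variables}, Ann. Mat. Pura Appl. (4) \textbf{202} (2023), no.~5, 2421--2446.

\bibitem{GSS}
G. Gentili, C. Stoppato and D. C. Struppa, \emph{Regular functions of a quaternionic variable}, 2nd ed., Springer Monographs in Mathematics, Springer, Cham, 2022.

\bibitem{GS07}
G. Gentili and D. C. Struppa, \emph{A new theory of regular functions of a quaternionic variable}, Adv. Math. \textbf{216} (2007), no.~1, 279--301.

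\bibitem{GS10}
G. Gentili and D. C. Struppa, \emph{Regular functions on the space of Cayley numbers}, Rocky Mountain J. Math. \textbf{40} (2010), no.~1, 225--241.

\bibitem{GP}
R. Ghiloni and A. Perotti, \emph{Slice regular functions on real alternative algebras}, Adv. Math. \textbf{226} (2011), no.~2, 1662--1691.

\bibitem{KMRT}
M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions}, Colloquium Publications, vol.~44, American Mathematical Society, Providence, RI, 1998.

\bibitem{Schafer}
R. D. Schafer, \emph{An introduction to nonassociative algebras}, Academic Press, New York, 1966.

\bibitem{SV}
T. A. Springer and F. D. Veldkamp, \emph{Octonions, Jordan algebras and exceptional groups}, Springer Monographs in Mathematics, Springer, Berlin, 2000.

\bibitem{TZ}
O. Taussky and H. Zassenhaus, \emph{On the similarity transformation between a matrix and its transpose}, Pacific J. Math. \textbf{9} (1959), 893--896.

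\end{thebibliography}

\end{document}
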